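# The fundamental group of a unimodular arrangement

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the Zariski–van Kampen relations of a hyperplane arrangement for a class of linear projections that need not be fibrations. As an application, we prove that the group of any unimodular arrangement is the inverse limit of the pure braid groups of its braid flats. In particular, this group is torsion-free, residually finite, and linear.

## 1. Introduction

### 1.1. Principal results

Let $\mathcal A$ be a finite arrangement of hyperplanes in a complex affine space, $M(\mathcal A)$ its complement, and $G(\mathcal A)=\pi_1(M(\mathcal A))$. Two long-standing questions ask whether $G(\mathcal A)$ is torsion-free (see [10]; the question is attributed to Orlik) and whether it is residually finite (a special case of a question of Zariski). Their history is given in [14].

Both answers are positive for fiber-type arrangements [8, 9], whose groups embed in products of pure braid groups [2, 3]. There the complement is a tower of fibrations. Without such a tower much less is known. Cohen, Falk, and Randell [5] gave a criterion for an arrangement group to embed in a product of free groups, and Cohen and Falk [4] treated certain graphic arrangements. Recently Koberda and Suciu [14] settled both questions for all graphic arrangements.

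We settle them for a larger class, the *almost fiber-type* arrangements of Definition 2.3.2. Besides the fiber-type and graphic arrangements, this class contains all unimodular ones. We make no claim about arbitrary arrangements.

**Theorem 1.1.1.** *The group of an almost fiber-type arrangement embeds in a finite product of pure braid groups.*

The proof uses the braid monodromy of a projection some of whose singular fibers remain in the complement. We show that the monodromy group is large enough for the relations produced by these fibers to be determined by a graph. The quotient of the group of a fiber by these relations is then computed exactly, see Theorem 3.4.1.

Pure braid groups have finite cohomological dimension [7], are residually torsion-free nilpotent [9], and are linear [1, 15]. These properties pass to finite products and to subgroups.

**Corollary 1.1.2.** *The group of an almost fiber-type arrangement is linear, residually torsion-free nilpotent, and of finite cohomological dimension. In particular, it is torsion-free, residually finite, and bi-orderable.* ∎

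### 1.2. Unimodular arrangements

A central arrangement is *unimodular* if its matroid is regular, i.e., representable over every field. For a complex arrangement, this means that the matroid has no four-point line as a minor. Our reference for matroids is [17]. Graphic arrangements are unimodular, and so are the cographic ones, the arrangement $R_{10}$, and all arrangements glued from these by $1$-, $2$-, and $3$-sums.

**Theorem 1.2.1.** *Every unimodular arrangement is almost fiber-type. So is every affine arrangement obtained from a unimodular one by replacing each hyperplane with an arbitrary translate.*

In the central case we determine the group completely. Regard the flats of the matroid as subarrangements $X\subset\mathcal A$. Call $X$ a *braid flat* if its matroid is that of a complete graph $K_k$, $k\ge1$. Up to a trivial factor, such a flat is linearly isomorphic to a braid arrangement, so $G(X)$ is the pure braid group $P_k$.

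Fix a base point in $M(\mathcal A)$. Each inclusion of subarrangements $Y\subset X$ gives an epimorphism $G(X)\to G(Y)$. Denote by
$$\Lambda(\mathcal A)\subset\prod_{X\text{ a braid flat}}G(X)$$
the group of tuples compatible with these epimorphisms.

**Theorem 1.2.2.** *For every unimodular arrangement $\mathcal A$, the natural homomorphism $G(\mathcal A)\to\Lambda(\mathcal A)$ is an isomorphism.*

For graphic arrangements this is due to Koberda and Suciu [14, Theorem 1.1 and Corollary 6.3]. Their proof writes the group as a fiber product by deleting two non-adjacent vertices of the graph. A general regular matroid has no vertices. We use instead a single projection, along an independent cocircuit provided by Seymour's decomposition theorem [18].

**Corollary 1.2.3.** *The group of a unimodular arrangement embeds in a product of free groups if and only if no subarrangement has the matroid of $K_4$. The group of a cographic arrangement embeds in a product of copies of $P_2$, $P_3$, and $P_4$.*

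### 1.3. Contents of the paper

Section 2 fixes the terminology and contains two lemmas on pure braids. In Section 3 we study the braid monodromy, prove Theorem 1.1.1, and give examples that need not be unimodular. Section 4, which is combinatorial, proves Theorem 1.2.1. Theorem 1.2.2 and its corollary are proved in Section 5.

## 2. Arrangements and pure braids

### 2.1. Meridians

A *meridian* of a hyperplane $H\in\mathcal A$ is the boundary of a small disk transversal to $H$ at a generic point, joined to the base point by a path. All meridians of $H$ are conjugate in $G(\mathcal A)$. For $\mathcal B\subset\mathcal A$, the homomorphism $G(\mathcal A)\to G(\mathcal B)$ is onto, and its kernel is generated by the meridians of the hyperplanes in $\mathcal A\smallsetminus\mathcal B$.

We also use the following elementary fact. Let a group $\Pi$ act on a group $F$, and let $R\subset\Pi$ be a normal subgroup. Denote by $[F,R]$ the subgroup generated by the elements $r(f)f^{-1}$, $r\in R$, $f\in F$. It is normal in $F$ and $\Pi$-invariant, and
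$$\text{the normal closure of $R$ in $F\rtimes\Pi$ is $[F,R]\rtimes R$.}\tag{2.1.1}$$

### 2.2. Pure braid groups

For a finite set $D$, let $\operatorname{Conf}_D\subset\mathbb C^D$ be the complement of the diagonals $\Delta_{ab}=\{z_a=z_b\}$, and let $P_D=\pi_1(\operatorname{Conf}_D)$. Put $\hat D=D\sqcup\{*\}$.

The projection $\operatorname{Conf}_{\hat D}\to\operatorname{Conf}_D$ is a locally trivial fibration [7]. It has the section
$$z_*=\sigma(z):=1+\max_{a\in D}|z_a|.$$
Hence $P_{\hat D}=F\rtimes P_D$, where $F$ is the fundamental group of a fiber. The section takes meridians to meridians: over a small disk in $\mathbb C^D$, a linear homotopy from $\sigma$ to a large positive constant avoids the points $z_a$.

The group $F$ is free on a standard system of loops $\alpha_a$, $a\in D$, about the punctures. For $S\subset D$, let $F_S$ be the subgroup generated by the $\alpha_a$ with $a\in S$. Let $\rho_S\colon F\to F_S\subset F$ be the retraction killing the other generators, so that $\rho_S\rho_T=\rho_{S\cap T}$. Geometrically, $\rho_S$ fills in the punctures outside $S$. Thus the forgetful map $P_{\hat D}\to P_{\hat S}$ restricts on $F$ to $\rho_S$, followed by the embedding of $F_S$ as the group of a fiber.

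**Lemma 2.2.1.** *The normal closure in $P_{\hat D}$ of a meridian of $\Delta_{ab}$, $a,b\in D$, contains the subgroup*
$$L_{ab}:=\ker\rho_{D\smallsetminus a}\cap\ker\rho_{D\smallsetminus b}\subset F.$$

*Proof.* Let $U_a,U_b\subset P_{\hat D}$ be the kernels of the maps forgetting $z_a$ and $z_b$, respectively. Then $L_{ab}=F\cap U_a\cap U_b$. The group $U_a$ is the fundamental group of the plane punctured at all points other than $z_a$. On $U_a$, forgetting $z_b$ fills in one of these punctures. Hence $U_a\cap U_b$ is normally generated in $U_a$ by a loop about this puncture, and that loop is a meridian of $\Delta_{ab}$. ∎

A *cut* of $D$ is a partition $D=I\sqcup J$ into two nonempty sets. Given a cut, put
$$K_{I,J}=\ker(P_D\to P_I\times P_J),$$
and let $c\in\mathbb C^D$ be the vector with coordinates $0$ on $I$ and $1$ on $J$.

**Lemma 2.2.2.** *If $a\in I$ and $b\in J$, then any two meridians of $\Delta_{ab}$ in $P_D$ are conjugate by an element of $K_{I,J}$.*

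*Proof.* It suffices to show that the centralizer of a meridian maps onto $P_I\times P_J$. This property is invariant under conjugation, so we may check it for one meridian and any base point.

Let $\Delta^\circ\subset\Delta_{ab}$ be the complement of the other diagonals. Choose a continuous function $\epsilon>0$ on $\Delta^\circ$ such that $z+tc\in\operatorname{Conf}_D$ whenever $0<|t|\le\epsilon(z)$. Consider the map
$$\Delta^\circ\times S^1\to\operatorname{Conf}_D,\qquad(z,u)\mapsto z+\epsilon(z)uc.$$
The second factor gives a meridian, which commutes with the image of $\pi_1(\Delta^\circ)$.

As a map to $Y:=\operatorname{Conf}_I\times\operatorname{Conf}_J$, the restriction to the first factor is homotopic to the inclusion $\Delta^\circ\subset Y$. Translation along $c$ identifies $Y$ with $(Y\cap\Delta_{ab})\times\mathbb C$, and $\Delta^\circ$ is obtained from $Y\cap\Delta_{ab}$ by removing hyperplanes. Therefore $\pi_1(\Delta^\circ)\to\pi_1(Y)=P_I\times P_J$ is onto. ∎

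### 2.3. Almost fiber-type arrangements

Let $\mathcal A$ be an affine arrangement in $V$, and let $v\ne0$ be a vector. Write $V=V'\times\mathbb C$ with coordinates $(x,y)$, so that $v=\partial/\partial y$. The hyperplanes parallel to $v$ form an arrangement $\mathcal A'$. We regard it in $V$ or in $V'$ as convenient, since its group is the same.

The remaining hyperplanes form a set $D$, which we assume nonempty. They are the graphs $y=p_a(x)$, $a\in D$, of distinct affine functions. The *secant* of two distinct elements $a,b\in D$ is
$$S_{ab}=\{x\in V' : p_a(x)=p_b(x)\}.$$
It is either a hyperplane or empty. We say that $a$ and $b$ are *adjacent* if $S_{ab}$ is empty or belongs to $\mathcal A'$. This defines a graph $\Gamma$ with vertex set $D$. A *clique* is a set of pairwise adjacent vertices, possibly empty.

**Definition 2.3.1.** A cut $D=I\sqcup J$ is *generic* if, for all $i\in I$ and $j\in J$, the secant $S_{ij}$ is a hyperplane and $S_{ij}\ne S_{kl}$ for every pair $\{k,l\}\ne\{i,j\}$. The vector $v$ is *admissible* if any two non-adjacent vertices of $\Gamma$ are separated by a generic cut.

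**Definition 2.3.2.** An arrangement $\mathcal A$ is *almost fiber-type* if it is empty, or if it has an admissible vector for which $\mathcal A'$ is almost fiber-type.

Requiring $\Gamma$ to be complete at each step gives the fiber-type arrangements. The next lemma describes the opposite extreme, where $\Gamma$ is unrestricted.

**Lemma 2.3.3.** *If the linear parts of the equations of the hyperplanes in $D$ are linearly independent, then $v$ is admissible.*

*Proof.* Let $\ell_a$ be the linear part of $y-p_a$. By independence, the forms $\ell_a-\ell_b$ are nonzero, and those of distinct unordered pairs are not proportional. Hence the secants are pairwise distinct hyperplanes, and every cut is generic. ∎

## 3. The Zariski–van Kampen method

We keep the notation of Subsection 2.3. The vector $v$ is arbitrary unless stated otherwise.

### 3.1. The presentation

Let $B\subset V'$ be the complement of $\mathcal A'$, and let $B^\circ\subset B$ be the complement of all secants. Fix $x_0\in B^\circ$. The map $p=(p_a)\colon B^\circ\to\operatorname{Conf}_D$ induces the *braid monodromy*
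$$\mathfrak m\colon\pi_1(B^\circ,x_0)\to P_D.$$
Through $\mathfrak m$, the group $\pi_1(B^\circ)$ acts on the group $F$ of the fiber over $x_0$. Put
$$R=\ker\bigl(\pi_1(B^\circ)\to\pi_1(B)\bigr).$$
The following is the form of van Kampen's theorem [13] that we need.

**Lemma 3.1.1.** *One has $G(\mathcal A)=\bigl(F/[F,\mathfrak m(R)]\bigr)\rtimes G(\mathcal A')$. In particular, the kernel of $G(\mathcal A)\to G(\mathcal A')$ is the image of $F$.*

*Proof.* The part $M^\circ$ of $M(\mathcal A)$ over $B^\circ$ is the pull-back by $p$ of the fibration $\operatorname{Conf}_{\hat D}\to\operatorname{Conf}_D$. Using the section $\sigma\circ p$, we get $\pi_1(M^\circ)=F\rtimes\pi_1(B^\circ)$.

To recover $M(\mathcal A)$, we put back the hyperplanes $S\times\mathbb C$, where $S$ runs over the nonempty secants not in $\mathcal A'$. This kills their meridians. As in Subsection 2.2, the section takes a meridian of $S$ to a meridian of $S\times\mathbb C$. Hence $G(\mathcal A)$ is the quotient by the normal closure of $R$, and (2.1.1) applies. ∎

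We record two special cases. The first is classical.

**Corollary 3.1.2.** *Suppose that a line $\ell$ meets each hyperplane of an arrangement $\mathcal B$ at a single point, and that these points are distinct. Then $\pi_1(\ell\cap M(\mathcal B))\to G(\mathcal B)$ is onto.*

*Proof.* Project along $\ell$. Then $\mathcal B'$ is empty, and $\ell$ is the fiber over a point outside all secants. ∎

**Corollary 3.1.3.** *Let $D=I\sqcup J$ be a cut, and let $z\in\operatorname{Conf}_D$ be such that the numbers $z_i-z_j$, $i\in I$, $j\in J$, are pairwise distinct. Then the fundamental group of $(z+\mathbb Cc)\cap\operatorname{Conf}_D$ has image $K_{I,J}$ in $P_D$.*

*Proof.* Apply Lemma 3.1.1 to the braid arrangement and the vector $c$. The diagonals parallel to $c$ form an arrangement with group $P_I\times P_J$. The line $z+tc$ meets the other diagonals at the distinct points $t=z_i-z_j$. ∎

### 3.2. The monodromy group

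**Proposition 3.2.1.** *If $D=I\sqcup J$ is a generic cut, then the image of $\mathfrak m$ contains $K_{I,J}$.*

*Proof.* We add a parameter which translates the points indexed by $J$, and show that this does not enlarge the monodromy group. Put
$$q\colon V'\times\mathbb C\to\mathbb C^D,\quad q(x,t)=p(x)+tc,\qquad W=q^{-1}(\operatorname{Conf}_D).$$
Then $W$ is the complement of the following hyperplanes:

- $S_{kl}\times\mathbb C$, where $k,l$ lie in the same part of the cut and $S_{kl}\ne\varnothing$;
- $\{t=p_i(x)-p_j(x)\}$, where $i\in I$ and $j\in J$.

Their traces on $V'\times0$ are $S_{kl}$ and $S_{ij}$, respectively. Since the cut is generic, all traces are hyperplanes, and distinct hyperplanes have distinct traces. Thus a generic line in $V'\times0$ satisfies the hypothesis of Corollary 3.1.2.

It follows that the slice $W_0=W\cap\{t=0\}$ induces an epimorphism $\pi_1(W_0)\to\pi_1(W)$. The map $\pi_1(B^\circ)\to\pi_1(W_0)$ is onto as well, since $B^\circ$ is obtained from $W_0$ by removing hyperplanes. Therefore
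$$\operatorname{Im}\mathfrak m=q_*\pi_1(W).$$

The statement does not depend on $x_0$. The functions $p_i-p_j$, $i\in I$, $j\in J$, have distinct zero sets, so we may assume that their values at $x_0$ are distinct. Now $q$ maps $W\cap(x_0\times\mathbb C)$ isomorphically onto $(p(x_0)+\mathbb Cc)\cap\operatorname{Conf}_D$, and Corollary 3.1.3 completes the proof. ∎

Let $N_\Gamma\subset P_D$ be the normal subgroup generated by the meridians of the diagonals $\Delta_{ab}$ with $a,b$ non-adjacent.

**Corollary 3.2.2.** *If $v$ is admissible, then $\mathfrak m(R)=N_\Gamma$.*

*Proof.* The group $R$ is generated by the meridians of the secants $S_{ab}$ with $a,b$ non-adjacent. Fix such a pair and a generic cut $I\sqcup J$ separating it.

No other pair has the same secant, and $p_a-p_b$ vanishes along $S_{ab}$ to the first order. Hence $\mathfrak m$ takes each meridian of $S_{ab}$ to a meridian of $\Delta_{ab}$. This gives $\mathfrak m(R)\subset N_\Gamma$.

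The subgroup $\mathfrak m(R)$ is normalized by $\operatorname{Im}\mathfrak m$, which contains $K_{I,J}$ by Proposition 3.2.1. By Lemma 2.2.2, $\mathfrak m(R)$ therefore contains all meridians of $\Delta_{ab}$. This gives the opposite inclusion. ∎

### 3.3. The braid relations

Let $F_\Gamma$ be the group of tuples $(g_Q)$, indexed by the cliques $Q$ of $\Gamma$, such that
$$g_Q\in F_Q\qquad\text{and}\qquad\rho_{Q'}(g_Q)=g_{Q'}\ \text{ for }Q'\subset Q.$$
The retractions define a homomorphism $\rho=(\rho_Q)\colon F\to F_\Gamma$.

The next statement can be extracted from [14], applied to the cone over $\Gamma$. We give a direct proof by commuting retractions, in the spirit of [5].

**Proposition 3.3.1.** *The homomorphism $\rho$ is onto, and its kernel is $[F,N_\Gamma]$.*

*Proof.* Number the cliques $Q_1,\dots,Q_s$. Suppose that a tuple $g\in F_\Gamma$ has $g_{Q_i}=1$ for all $i<k$, and regard $h=g_{Q_k}$ as an element of $F$. For $i<k$ one has
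$$\rho_{Q_i}(h)=g_{Q_i\cap Q_k}=\rho_{Q_i\cap Q_k}(g_{Q_i})=1.$$
Hence the first $k$ entries of $g\,\rho(h)^{-1}$ are trivial. Repeating this step shows that $\rho$ is onto.

If $Q$ is a clique, the forgetful map $P_{\hat D}\to P_{\hat Q}$ kills the meridians generating $N_\Gamma$. It therefore kills $[F,N_\Gamma]$, and so $[F,N_\Gamma]\subset\ker\rho$.

For the converse, let $L$ be the product of the normal subgroups $L_{ab}$ over all non-adjacent pairs. By Lemma 2.2.1 and (2.1.1), one has $L\subset[F,N_\Gamma]$. Let $g\in\ker\rho$. We show by induction on $|S|$ that $\rho_S(g)\in L$ for each $S\subset D$. The case $S=D$ finishes the proof.

If $S$ is a clique, then $\rho_S(g)=1$. Otherwise pick non-adjacent $a,b\in S$ and put
$$w=\rho_S(g)\cdot\rho_{S\smallsetminus a}(g)^{-1}\cdot\rho_{S\smallsetminus\{a,b\}}(g)\cdot\rho_{S\smallsetminus b}(g)^{-1}.$$
The identity $\rho_S\rho_T=\rho_{S\cap T}$ shows that both $\rho_{D\smallsetminus a}$ and $\rho_{D\smallsetminus b}$ kill $w$. Thus $w\in L_{ab}$. The last three factors lie in $L$ by the induction hypothesis, hence so does the first. ∎

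### 3.4. Proof of Theorem 1.1.1

Lemma 3.1.1, Corollary 3.2.2, and Proposition 3.3.1 combine into the following statement.

**Theorem 3.4.1.** *If $v$ is admissible, then $G(\mathcal A)=F_\Gamma\rtimes G(\mathcal A')$, and the inclusion of the fiber over $x_0$ induces the map $\rho\colon F\to F_\Gamma$.* ∎

For a clique $Q$, the values $p_a(x)$, $a\in Q$, are distinct at every point $x\in B$. Hence there is a map
$$M(\mathcal A)\to\operatorname{Conf}_{\hat Q},\qquad(x,y)\mapsto\bigl((p_a(x))_{a\in Q},\,y\bigr).$$
On $F$ it induces $\rho_Q$, followed by the embedding $F_Q\hookrightarrow P_{\hat Q}$. So on $F_\Gamma$ it is the projection to the entry $g_Q$. By Theorem 3.4.1, the homomorphism
$$G(\mathcal A)\to G(\mathcal A')\times\prod_QP_{\hat Q}$$
is injective. Theorem 1.1.1 follows by induction on $|\mathcal A|$. ∎

### 3.5. Examples: gain graphs

Consider an arrangement in $\mathbb C^n$ consisting of some coordinate hyperplanes and, for each pair $i<j$, at most one hyperplane $x_j=c_{ij}x_i$ with $c_{ij}\ne0$. Let $x_k$ be a variable that occurs, and take $v=\partial/\partial x_k$. Apart from $x_k$ itself, each form in $D$ involves a variable present in no other form of $D$. Hence Lemma 2.3.3 applies, and by induction the arrangement is almost fiber-type. In particular, Corollary 1.1.2 holds for the arrangements of all signed graphs without multiple edges.

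Parallel hyperplanes are also allowed. Let the arrangement consist of the hyperplanes $x_j-x_i=s$, where $i<j$ and $s$ runs over a finite set $C_{ij}\subset\mathbb C$. Assume that, for all $i<j<k$, the subtraction map $C_{ik}\times C_{jk}\to\mathbb C$ is injective. Project along the last variable that occurs. Parallel hyperplanes in $D$ are adjacent, and the cut separating one parallel class from the others is generic. By induction, this arrangement is almost fiber-type too.

## 4. Proof of Theorem 1.2.1

### 4.1. Independent cocircuits

A *triangle* of a matroid is a circuit with three elements.

**Proposition 4.1.1.** *Let $\mathcal M$ be a simple regular matroid on a set $E$, and let $T\subsetneq E$ be empty, a single element, or a triangle. Then $\mathcal M$ has an independent cocircuit disjoint from $T$.*

Dually, this is a statement about circuits whose deletion preserves the rank. Related results, which also keep the matroid connected but need stronger hypotheses, are found in [11, 16]. We know of no reference for the form above and prove it in Subsections 4.2–4.4.

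The proposition implies Theorem 1.2.1. Indeed, let $\mathcal A\ne\varnothing$ be as in the theorem, and let $D$ be an independent cocircuit of the matroid of the linear parts of its equations. The complement of $D$ is a flat of corank one. So there is a vector $v$ parallel to exactly the hyperplanes in $\mathcal A\smallsetminus D$. By Lemma 2.3.3, $v$ is admissible. Restrictions of regular matroids are regular, so induction applies to $\mathcal A'=\mathcal A\smallsetminus D$.

To prove the proposition, we use Seymour's theorem [18] in the following form:

*A regular matroid is graphic, or cographic, or isomorphic to $R_{10}$, or a $1$-, $2$-, or $3$-sum of two regular matroids, each with fewer elements.*

It suffices to find a nonempty independent *cocycle*, i.e., a disjoint union of cocircuits, that avoids $T$. In a representation over $\mathbb F_2$, the cocycles are the supports of the linear functionals.

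### 4.2. Graphic matroids and $R_{10}$

Let $\mathcal M$ be the cycle matroid of a simple graph. Then $T$ is the edge set of a complete subgraph on $0$, $2$, or $3$ vertices. As $T\ne E$, some edge has an end $u$ outside this subgraph. The edges at $u$ form a nonempty independent cocycle disjoint from $T$.

The matroid $R_{10}$ is represented by the ten vectors of weight three in $\mathbb F_2^5$. It has no triangles, so $|T|\le1$. Choose $i$ so that the element of $T$, if there is one, has $i$-th coordinate $1$. The support of the functional $\sum_{j\ne i}x_j$ consists of the four vectors with $x_i=0$. These vectors are independent, and none of them lies in $T$.

### 4.3. Cographic matroids

Let $\mathcal M$ be the bond matroid of a connected graph $\Theta$, possibly with loops and multiple edges. Since $\mathcal M$ is simple, every edge cut of $\Theta$ has at least three edges. We need a cycle $C$, edge-disjoint from $T$, such that the graph $\Theta-C$ obtained by deleting its edges is connected. We use the extremal argument for non-separating cycles that goes back to Tutte [19].

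The set $T$ is a proper flat of $\mathcal M$, so some cycle $C_0$ avoids it. There is a connected subgraph $\Theta_0$ containing $T$ and edge-disjoint from $C_0$:

- if $T$ is empty, take a vertex;
- if $T$ is an edge, take this edge;
- if $T$ is a bond of three edges, take $T$ together with the component of $\Theta-T$ that does not contain $C_0$.

Among the cycles edge-disjoint from $\Theta_0$, choose $C$ so that the component $\Theta_1$ of $\Theta-C$ containing $\Theta_0$ has as many vertices as possible.

Suppose that $\Theta-C$ has another component $\Theta_2$. At least three edges leave the vertex set of $\Theta_2$, and all of them lie in $C$. Each vertex is incident to at most two edges of $C$, so $\Theta_2$ contains two distinct vertices of $C$. Choose a path $\gamma$ in $\Theta_2$ joining two distinct vertices of $C$ and having no interior vertex on $C$.

Let $e$ be an edge leaving the vertex set of $\Theta_1$. It also lies in $C$. The ends of $\gamma$ divide $C$ into two arcs. Let $C'$ be the union of $\gamma$ and the arc that does not contain $e$. Then $C'$ is a cycle edge-disjoint from the connected graph $\Theta_1\cup e$, which has more vertices than $\Theta_1$. This contradicts the choice of $C$. Hence $\Theta-C$ is connected.

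### 4.4. Sums

We argue by induction on $|E|$. Let $\mathcal M$ be a $1$-, $2$-, or $3$-sum of regular matroids $\mathcal M_1$, $\mathcal M_2$ with fewer elements. Their common subset $Z$ is empty, an element, or a triangle, respectively.

Represent $\mathcal M_i$ in an $\mathbb F_2$-vector space $V_i$, and glue $V_1$ and $V_2$ along the span of $Z$. Then $V_1\cap V_2=Z\cup\{0\}$. By the definition of a sum, $\mathcal M$ is represented in $V_1+V_2$ by the elements of $\mathcal M_1$ and $\mathcal M_2$ other than those of $Z$. Since $\mathcal M$ is simple, we may regard $E$ as a set of nonzero vectors.

Let $E_i\subset V_i$ be the set of distinct vectors representing $\mathcal M_i$. It is a simple regular matroid, and
$$|E_i|<|E|,\qquad E_i\smallsetminus Z\subset E\subset E_1\cup E_2.$$
Neither $E_i$ equals $Z$, since otherwise $E$ would be contained in the other one.

The set $T$ lies in one of the spaces $V_i$. Indeed, if $T$ is a triangle, two of its elements lie in the same space, and the third is their sum. Say $T\subset V_1$.

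By the induction hypothesis, $E_2$ has an independent cocircuit $D$ disjoint from $Z$. It is the support of a functional on $V_2$ vanishing on $V_1\cap V_2$. Extend this functional by zero on $V_1$. The support of the extension in $E$ is again $D$. Thus $D$ is a nonempty independent cocycle of $\mathcal M$ disjoint from $T$. This proves Proposition 4.1.1 and Theorem 1.2.1. ∎

## 5. Proof of Theorem 1.2.2

We argue by induction on $|\mathcal A|$, the empty case being trivial. Choose an independent cocircuit $D$ and a vector $v$ as in Subsection 4.1. The statement does not depend on the base point, and we take $(x_0,\sigma(p(x_0)))$.

### 5.1. The braid flats

We use Heller's bound [12]: *a simple regular matroid of rank $r$ has at most $r(r+1)/2$ elements.* The matroid of $K_{r+1}$ attains this bound. Hence every subarrangement of $\mathcal A$ with the matroid of a complete graph is a flat.

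For a nonempty clique $Q$ of $\Gamma$, let $X_Q\subset\mathcal A$ consist of the hyperplanes in $Q$ and their secants.

**Lemma 5.1.1.** *The braid flats of $\mathcal A$ are those of $\mathcal A'$ and the flats $X_Q$. Each intersection $X_Q\cap\mathcal A'$ is a braid flat of $\mathcal A'$.*

*Proof.* The arrangement $X_Q$ is given by the independent forms $y-p_a$, $a\in Q$, and their pairwise differences. So $X_Q$ and $X_Q\cap\mathcal A'$ have the matroids of $K_{|Q|+1}$ and $K_{|Q|}$, and both are braid flats. Since $\mathcal A'$ is a flat, its braid flats are exactly those of $\mathcal A$ contained in it.

Now let $X\not\subset\mathcal A'$ be a braid flat, identified with the edge set of $K_k$, and put $Q=X\cap D$. The set $X\smallsetminus Q$ is a proper flat of $X$. Hence $Q$ contains a cocircuit of $X$, that is, the edge set of a spanning complete bipartite subgraph. As $Q$ is independent, this subgraph has no cycles, so it is the star of a vertex. A star is a basis of $X$, and therefore equals $Q$.

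Any two edges of the star lie in a triangle whose third edge is in $\mathcal A'$, and each edge outside the star arises in this way. Thus $Q$ is a clique and $X=X_Q$. ∎

### 5.2. End of the proof

Let $\Lambda_0$ be the kernel of the restriction $\Lambda(\mathcal A)\to\Lambda(\mathcal A')$. By Theorem 3.4.1, there is a commutative diagram with exact rows
$$\begin{array}{ccccccccc}
1&\to&F_\Gamma&\to&G(\mathcal A)&\to&G(\mathcal A')&\to&1\\
&&\downarrow&&\downarrow&&\downarrow\\
1&\to&\Lambda_0&\to&\Lambda(\mathcal A)&\to&\Lambda(\mathcal A').
\end{array}$$
The right vertical arrow is an isomorphism by the induction hypothesis. It remains to show that the left one is.

By Lemma 5.1.1, a tuple $g\in\Lambda_0$ is determined by its entries $g_{X_Q}$. Each of them lies in the kernel of $G(X_Q)\to G(X_Q\cap\mathcal A')$. By Theorem 3.4.1 applied to $X_Q$, this kernel is $F_Q$. For $Q'\subset Q$, the map $G(X_Q)\to G(X_{Q'})$ restricts on $F_Q$ to $\rho_{Q'}$.

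Thus $g\mapsto(g_{X_Q})$ is an injective homomorphism $\Lambda_0\to F_\Gamma$. The composition $F_\Gamma\to\Lambda_0\to F_\Gamma$ is the identity, because the class of a loop $f\in F$ maps to $(\rho_Q(f))$. Hence both maps are isomorphisms, and so is $G(\mathcal A)\to\Lambda(\mathcal A)$. ∎

### 5.3. Proof of Corollary 1.2.3

If no subarrangement has the matroid of $K_4$, the nontrivial factors in Theorem 1.2.2 are copies of $P_2\cong\mathbb Z$ and $P_3\cong(\mathbb Z*\mathbb Z)\times\mathbb Z$. So $G(\mathcal A)$ embeds in a product of free groups.

Conversely, a subarrangement $X$ with the matroid of $K_4$ is a flat, see Subsection 5.1. Intersect $M(\mathcal A)$ with a small ball about a generic point of the intersection of the hyperplanes in $X$. The inclusion of this set in $M(X)$ is a homotopy equivalence, so $G(X)\cong P_4$ embeds in $G(\mathcal A)$. The group $P_4$ is not residually free [6], whereas every subgroup of a product of free groups is.

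Finally, the matroid of $K_5$ is not cographic, and restrictions of cographic matroids are cographic. Hence all braid flats of a cographic arrangement have $k\le4$. ∎

### 5.4. Example: cubic graphs

Let $\Theta\ne K_4$ be a simple $3$-edge-connected cubic graph in which every cut of three edges is the star of a vertex. Examples are $K_{3,3}$ and the Petersen graph. These two are not planar, so their cographic arrangements are not graphic.

The nonempty braid flats of the cographic arrangement of $\Theta$ are the edges and the stars. Indeed, a copy of the matroid of $K_4$ would give four pairwise adjacent vertices, forcing $\Theta=K_4$.

Assign to each vertex $u$ a copy of $P_3$, with its three linking numbers $\operatorname{lk}_e\colon P_3\to\mathbb Z$ indexed by the edges $e$ at $u$. By Theorem 1.2.2, the group of the arrangement is
$$\Bigl\{(g_u)\in\prod_uP_3\ :\ \operatorname{lk}_e(g_u)=\operatorname{lk}_e(g_w)\text{ for each edge }e=uw\Bigr\}.$$
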